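# Homotopy area between simple curves in subquadratic time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ and $Q$ be simple paths with the same endpoints on a surface. Their *homotopy area* $\sigma(P,Q)$ is the infimum of the area, counted with multiplicity, swept by a piecewise smooth homotopy from $P$ to $Q$ that fixes the endpoints. Let $I$ be the number of components of $P\cap Q$.

**Previous results.** Chambers and Wang [CW] introduced $\sigma$ and computed it in time

- $O(n\log n+I^2\log I)$ for polygonal paths with $n$ edges in the plane;
- $O(N+ng\log n+I^2\log I)$ for edge paths on a closed orientable surface of genus $g$ with $N$ triangles.

Later work treats arbitrary closed planar curves. Nie [Ni] gave a cubic dynamic program on a word encoding the curve. Fasy, Karakoç and Wenk [FKW] proved a structure theorem, and Chang et al. [CFMMW] made Nie's algorithm constructive. These algorithms are slower on two simple curves. To my knowledge the bounds of [CW] have not been improved; see [BKV] for a recent overview.

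**New result.** We give the first strongly subquadratic algorithm, and we remove the dependence on the genus. The model is the real RAM.

**Theorem 1.** The value $\sigma(P,Q)$ can be computed exactly within the following bounds.

1. For polygonal paths in the plane: deterministic time $O(n\log n+I^{5/3}\log^2 I)$.
2. For homotopic edge paths on a triangulated closed orientable surface of any genus $g\ge1$: deterministic time $O(N+I^{5/3}\log^2 I)$.
3. For edge paths on a triangulated sphere: randomized time $O(N+I^{5/3}\log^3 I)$. The answer is never too small, and it is exact with probability at least $1-I^{-C}$ for any fixed $C$.

As in [CW], an optimal homotopy is returned implicitly, as a sequence of intersection points between which the sweep has constant sign.

**Method.** The algorithm of [CW] finds a shortest path in a graph with up to $\Theta(I^2)$ edges. We replace this graph by a sparse one with extra nodes. Its essential edges correspond to immersed disks, and we sweep each disk by a leash that runs along planar separators. Moving one end of a leash is an instance of the same problem, of size $O(\sqrt I)$. The difficulty is that a leash may wind around a separator many times. We store leashes with $O(I^{1/3})$ turns explicitly. Every sweep that needs more turns passes through a small set of positions, which we connect directly to all intersection points.

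## 2. Domains and strips

An *instance* consists of two simple arcs $P,Q$ on the oriented sphere $S$ that meet in $m\ge2$ points, called *vertices*. The arcs may cross or touch. We trim them so that their ends are vertices, and we do not require common ends. Each face of the plane graph $G=P\cup Q$ has a nonnegative *mass*.

Around each vertex $x$ fix a small disk $\Delta_x$ that meets $G$ in a star. Concentrate the mass of each face at a point of that face interior to one of these disks. In a *planar* instance one face is marked as outer, and its mass point is called $\infty$. Otherwise the instance is *spherical*.

A *2-chain* is an integer function on $S$ that is constant on the faces of some finite graph. Its boundary determines it up to an additive constant. For a 2-chain $D\ge0$, let $|D|$ be its integral against the masses. Write $P[a,b]$ for the subarc of $P$ directed from $a$ to $b$, whichever comes first on $P$. Fix a vertex $o$ and put
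$$z_x=P[o,x]-Q[o,x].$$

A *domain from $x$ to $y$* is a 2-chain $D\ge0$ with $\partial D=z_y-z_x$. It is *admissible* if $D(\infty)=0$. In a spherical instance every domain is admissible.

A *network* is a digraph with nonnegative edge lengths whose nodes include the vertices, called *terminals*, and which has two properties.

- **(N1)** If there is a path of length $d$ from terminal $x$ to terminal $y$, then there is a domain $D$ from $x$ to $y$ with $|D|\le d$.
- **(N2)** For every admissible domain $D$ from $x$ to $y$, there is a path from $x$ to $y$ of length at most $|D|$.

Put $\Lambda=\log I$ in the planar case and $\Lambda=\log^2 I$ in the spherical case.

**Theorem 2.** For an instance with at most $I$ vertices, a network of size $O(\Lambda I^{5/3})$ can be built in time $O(\Lambda I^{5/3}\log I)$. The planar construction is deterministic. In the spherical case (N1) always holds, and (N2) holds with probability at least $1-I^{-C}$.

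Sections 3–6 prove this theorem. We first relate domains to homotopies.

### Strips

Let $D$ be a domain from $x$ to $y\ne x$, and let $\pi:U\to S\setminus\{x,y\}$ be the universal cover. The interiors of $P[x,y]$ and $Q[x,y]$ lift to two sequences of lines $P_j$ and $Q_j$, $j\in\mathbb Z$, numbered in the same direction. Let $p=j$ between $P_j$ and $P_{j+1}$, and let $q=j$ between $Q_j$ and $Q_{j+1}$.

The function $p-q$ descends to $S$. For the appropriate direction of numbering its boundary is $z_y-z_x$. After shifting the indices of the $Q_j$, it therefore equals $D$.

Since $D\ge0$, the open half-planes $\{p<0\}$ and $\{q\ge0\}$ are disjoint. Their complement $R$, the closed region between $P_0$ and $Q_0$, is the *strip* of $D$. A generic point has exactly $p-q$ lifts in $R$, so $R$ projects to $D$.

Call $D$ *primitive* if $P_0\cap Q_0=\emptyset$ and $R$ makes less than one full turn near each of $x$ and $y$. Then $R$ with its two ends added is a disk. These disks are close relatives of the lunes of [dSRS]. A primitive domain has minimum $0$, so there are at most $m^2$ of them.

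**Lemma 3.** Every domain from $x$ to $y$ is a nonnegative constant plus a sum of primitive domains along a sequence of vertices from $x$ to $y$.

*Proof.* Subtract a constant so that $\min D=0$, and induct on the number of edges of $P[x,y]$. Suppose $x\neq y$ and $D$ is not primitive.

If $P_0$ meets $Q_0$, put $j=0$. Otherwise $P_1$ lies in $R$ near one end, say near $x$; put $j=1$. In this case $P_1$ meets $Q_0$, since otherwise $R$ would contain the whole region between $P_0$ and $P_1$, giving $D\ge1$.

Follow $P_j$ from the $x$-end to its first point on $Q_0$, which lies over a vertex $w$. This arc lies in $R$. Together with the corresponding arc of $Q_0$ it cuts off a region $R'$. Both half-planes outside $R$ are connected, avoid the two arcs, and wind infinitely often around $x$. Hence $R'\subseteq R$.

The projection $D'$ of $R'$ is a domain from $x$ to $w$, and $D-D'$ is a domain from $w$ to $y$. Both have shorter $P$-arcs. ∎

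The next proposition is essentially the decomposition of [CW]. We include a short proof.

**Proposition 4.** Let $P,Q$ have common endpoints in the plane or on the sphere, and let the masses of the faces other than the outer face be their areas. Then $\sigma(P,Q)$ is the minimum of $\sum|D_i|$ over all vertex sequences $x_0,\dots,x_r$ from one endpoint to the other, where $D_i$ is an admissible domain from $x_{i-1}$ to $x_i$ or from $x_i$ to $x_{i-1}$.

*Proof.* First, $\sigma$ is the least total mass of an expression of $PQ^{-1}\in\pi_1(G)$ as a product of conjugates of boundaries of non-outer faces and their inverses. Such an expression gives a homotopy that sweeps one face at a time. Conversely, given a homotopy, the area formula and Sard's theorem provide in each such face a regular value with at most the average number of preimages. The complement of these values retracts to $G$. This gives an expression whose mass is at most the area of the homotopy.

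A primitive strip gives such an expression for $P[x,y]Q[x,y]^{-1}$, of mass $|D|$. Lemma 3 and concatenation now give $\sigma\le\sum|D_i|$.

For the reverse inequality, van Kampen's lemma [LS, Ch. V] gives a reduced disk diagram of mass $\sigma$ with boundary $PQ^{-1}$. Neither $P$ nor $Q$ repeats a vertex, so every cut vertex of the diagram separates the two endpoints. No edge is traversed twice. Thus the diagram is a chain of disks, each bounded by a subarc of $P$ and a subarc of $Q$. In a reduced diagram, cells that share an edge map to opposite sides of that edge, and so have the same orientation. Each disk therefore maps to an admissible domain or its negative. ∎

If $P$ and $Q$ share subpaths, contract each of them to a point. This changes neither $\pi_1(G)$ nor the face relations, so Proposition 4 applies to the contracted instance.

## 3. A hierarchy of thetas

A *theta* is a plane graph consisting of two vertices joined by three edges. It has three faces and three cycles.

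A *hierarchy* is a tree with internal degree three whose leaves are closed disks tiling $S$, subject to the following conditions.

- For every tree edge, the leaves on each side have a disk as their union.
- At every internal node, the disks of the three branches are the faces of a theta.
- All boundaries are transverse to $G$, and theta vertices avoid $G$.
- Every $\Delta_x$ is a leaf. Every other leaf misses $P$ or misses $Q$.

Neighbouring thetas thus share a cycle. Put $k_\Theta=1+|\Theta\cap G|$. Hierarchies resemble the carvings of [ST], and the construction below follows the usual recursive division with few holes [KMS].

**Lemma 5.** In time $O(m\log m)$ one can build a hierarchy with
$$\max k_\Theta=O(\sqrt m),\qquad \sum k_\Theta^2=O(m\log m),\qquad \sum k_\Theta^{8/3}=O(m^{4/3}).$$

*Proof.* We use Miller's theorem [Mi]. Suppose a 2-connected plane triangulation of size $s$ has weights on its vertices and faces, and no face has more than $2/3$ of the weight. Then one can find in linear time a simple cycle of length $O(\sqrt s)$ with at most $2/3$ of the weight strictly on each side.

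A *piece* is $S$ minus the interiors of $\eta$ disjoint disks, its *holes*. Suppose it contains $v$ of the disks $\Delta_x$ and its boundary crosses $G$ exactly $k$ times. Put $s=v+k$. We start with $S$, and $\eta$ will stay bounded.

To split a piece, treat each $\Delta_x$ as a point. Triangulate the piece with $O(s)$ triangles, transversely to $G$, so that each triangle contains $O(1)$ features of $G$. Cone off the holes. Apply Miller's theorem with weights representing any one of $v$, $k$, $\eta$; skip the split if that quantity is below a fixed constant. After a small push we obtain a Jordan curve $J$ that meets each hole in at most one arc and crosses $G$ within the piece $O(\sqrt s)$ times.

Removing the holes that $J$ meets from the two sides of $J$ leaves two disks. Each defines a new piece, with the complement of that disk as one new hole. Add the holes met by $J$ to one of the two disks, one at a time. Each addition defines a theta. These thetas join the hierarchies that we build recursively for the two pieces, in which holes count as leaves.

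Split three times, once for each quantity. This gives at most eight children, with
$$v_i\le\tfrac23v+O(1),\quad \eta_i\le\tfrac23\eta+O(1),\quad k_i\le\tfrac23k+O(\sqrt s),\quad \sum k_i\le k+O(\sqrt s).$$
Hence $\eta=O(1)$. If $s$ exceeds a large constant, then $s_i\le\frac34s$ and
$$\sum k_i^2\le\tfrac34k^2+O(s)\le\tfrac78k^2+O(v).$$
It follows that the depth is $O(\log m)$. At depth $j$ we have $\sum k^2=O(m)$, and each piece has $k+\sqrt s=O(\sqrt m\,(3/4)^{j/2})$.

When $s$ is below the constant, cut the piece into $O(1)$ permitted leaves. Together with the holes they tile $S$ by closed disks, so the dual graph is 2-connected. An $st$-numbering orders the tiles so that every proper initial or final segment is connected, and hence has a disk as its union. Adding the tiles in this order gives the remaining thetas.

Each split piece accounts for $O(1)$ thetas, with $k_\Theta=O(k+\sqrt s)$. Summing over depths proves the bounds. ∎

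We keep the overlay of $G$ with all thetas, which has size $O(m\log m)$.

For every cycle $\gamma$ of a theta we also need the plane graphs $P\cup\gamma$ and $Q\cup\gamma$ with their face masses. For each disk of the hierarchy, record how $P$ connects the crossings on its boundary, and the masses of the regions into which $P$ cuts it. This record is obtained from those of the disk's two parts in time $O(k_\Theta)$. Two passes over the tree give all records, and likewise for $Q$.

## 4. Sweeping a strip

Direct the edges $e_1,e_2,e_3$ of each theta $\Theta$ away from one of its vertices $u$. For $a\in\Theta\cap G$, let $\tau_a$ be the part of its edge from $u$ to $a$.

A *family* is a triple $(\Theta,a,b)$ with $a\in P\cap\Theta$ and $b\in Q\cap\Theta$. There are $O(m\log m)$ families. A *state* is a family together with an integer cycle $c=\sum c_ie_i$, where $\sum c_i=0$. Its *leash* is the 1-chain $\tau_b-\tau_a+c$, and it represents the 1-cycle
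$$h=P[o,a]+(\tau_b-\tau_a+c)-Q[o,b].$$
The state is *narrow* if $\min_i|c_i|\le1$. The narrow states of a family lie on nine lines.

A *move* from $h$ to $h'$ sweeps a 2-chain $E\ge0$ with $\partial E=h'-h$. There are four kinds.

- **P-move.** $\Theta$ and $b$ are unchanged, and $\partial E=P[a,a']-\delta$, where $\delta$ is a simple arc from $a$ to $a'$ on a cycle of $\Theta$.
- **Q-move.** Symmetrically, $\partial E=\delta-Q[b,b']$.
- **Face move.** The family is unchanged, and $E$ is a multiple of one face of $\Theta$.
- **Transfer.** The leash lies on a cycle shared with a neighbouring theta. We pass to that theta with the same leash, and $E=0$.

A *sector* of $\Delta_x$ is either of the two parts cut out by a radius on $P$ and a radius on $Q$.

**Lemma 6.** For every primitive domain $D$ from $x$ to $y$ there is a sequence of states $h_1,\dots,h_r$, joined by moves, with the following properties.

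1. $D$ is the sum of the swept chains, a sector of $\Delta_x$ with boundary $h_1-z_x$, and a sector of $\Delta_y$ with boundary $z_y-h_r$.
2. Each leash is the projection of a simple path $\lambda\subseteq R\cap\pi^{-1}(\Theta)$ from $P_0$ to $Q_0$. The whole edges of $\lambda$ project to at most two edges of $\Theta$.
3. The number $\ell$ of whole edges of $\lambda$ is $O(1)$ in the first state and changes by $O(1)$ in each move.
4. No family occurs more than twice.

We call this sequence the *sweep* of $D$. The first partial edge of $\lambda$ contributes $0$ or some $e_i$ to $c$, and the last contributes $0$ or some $-e_i$. By property 2, every state of a sweep is therefore narrow and has $\|c\|_\infty\le\ell+1$.

*Proof.* A *chord* of a cycle $\gamma$ is a component of $R\cap\pi^{-1}(\gamma)$ that joins $P_0$ to $Q_0$.

**Step 1: long components.** Suppose $\gamma$ separates $x$ from $y$. Then $L=\pi^{-1}(\gamma)$ is a line. Parametrize it so that the deck transformation $P_j\mapsto P_{j+1}$ adds $1$. We claim:

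> (∗) At most one component of $L\cap R$ has length at least $1$. If it exists, it is a chord, all of $P_0\cap L$ precedes its interior, and all of $Q_0\cap L$ follows it.

Two crossings with $L$ that are consecutive along $P_0$ are joined by an arc on one side of $L$. This arc is disjoint from its translate, which lies on $P_1$. Its ends are therefore less than $1$ apart. Thus the nonempty set $P_0\cap L$ has no gap of length at least $1$, and neither does $Q_0\cap L$.

A long component must then have each set entirely on one side of it. Both of its ends are crossings, so it is the gap between the two sets. The set $P_0\cap L$ comes first because $p<0$ at the negative end of $L$. This proves (∗).

**Step 2: walking through the hierarchy.** The side of a chord that faces $y$ maps locally into one of the two disks bounded by its cycle. Call this its *front disk*. Start with the unique chord of $\partial\Delta_x$. It makes less than one turn, and its front disk is the complement of $\Delta_x$.

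Suppose the front disk is a leaf. It meets both $P$ and $Q$, so it is some $\Delta_w$, with $w\ne x$. If $w\ne y$, the chord lies on the boundary of one lift of $\Delta_w$. Both $P_0$ and $Q_0$ pass through the centre of that lift, contradicting primitivity. So $w=y$, and only a sector remains to be swept.

Otherwise the front disk is the union of two faces of a theta $\Theta$. Transfer to $\Theta$, and let $Z$ be the component of $R\cap\pi^{-1}(\Theta)$ containing the chord. It is a finite graph whose leaves lie on $P_0\cup Q_0$ and whose other vertices have degree three. It cuts $R$ into

- a rear region and a front region;
- *pockets* between consecutive leaves on $P_0$ or on $Q_0$;
- regions enclosed by cycles of $Z$.

The boundary of each region along $Z$ follows a lift of one cycle of $\Theta$. For the rear region it is the current chord. For the front region it is a chord whose front disk is a face of $\Theta$. For a pocket it makes less than one turn. This is clear if the lifted cycle is closed, and otherwise it follows from (∗).

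Sweeping the pockets along $P_0$ in order therefore gives P-moves, and similarly for $Q_0$. Step 3 specifies how to interleave them and sweep the enclosed regions. We then continue from the front chord.

In each round either the chord advances, or it stays fixed and its front disk shrinks. So the walk terminates, which gives property 1, and no pair $(\Theta,Z)$ is treated twice. A family determines $Z$, since $a$ has only one lift on $P_0$. We will use at most one face move for each $Z$, which gives property 4.

**Step 3: the order within one theta.** At each moment the leash is the projection of the *interface*: the edges of $Z$ that have swept territory, including the rear region, on exactly one side. The interface is a simple path together with possibly some cycles.

If $x$ and $y$ lie in the same face of $\Theta$, then the components of $\pi^{-1}(\Theta)$ are copies of $\Theta$. Otherwise $\pi^{-1}(\Theta)$ is a doubly infinite chain of *beads* joined by *bridges*. The beads are the lifts of the face containing neither point.

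*Case A: some edge of $\Theta$ has no whole lift in $Z$.* This always holds when $x$ and $y$ lie in the same face, because $Z$ has leaves. If $Z$ is a tree, any interleaving satisfies property 2. Otherwise $Z$ is the boundary of one lifted face with two pendant edges, and a single face move suffices.

*Case B: all three edges have whole lifts in $Z$.* The chain of beads contains two lines $L_1,L_2$, the lifts of the two cycles that separate $x$ from $y$. Each consists of all bridges and one arc of each bead. Call the bead arcs on $L_i$ arcs of *type $i$*.

Since $Z$ is connected and contains a whole bridge, every whole bead arc in $Z$ is adjacent to a whole bridge. Hence all whole arcs of type $i$ in $Z$ lie on the unique long chord $\lambda_i\subset L_i$ given by (∗). No edge attaches to $\lambda_i$ on the side away from the beads. So $\lambda_1$ and $\lambda_2$ are the rear and front chords; name them in that order. On its bead side, a whole arc borders a pocket or an enclosed bead.

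The pockets along $P_0$ cannot border whole arcs of both types. Indeed, suppose one borders the whole type 1 arc of bead $B$, and another borders the whole type 2 arc of bead $B'$. The first pocket has its corners on the type 2 arc of $B$, so $P_0$ crosses $L_2$ there. By (∗), $B$ precedes $B'$. The symmetric argument shows that $B'$ precedes $B$, a contradiction. The same holds for $Q_0$.

Now sweep in three phases.

1. For each of $P_0,Q_0$ whose pockets border no whole type 2 arc, sweep all its pockets.
2. Sweep all enclosed beads, if there are any, in one face move.
3. Sweep the remaining pockets.

Before phase 2, every whole type 2 arc is unswept on both sides. After it, every whole type 1 arc is swept on both sides. The interface therefore always omits one type and contains no cycle. This proves property 2.

For property 3, the boundary of a pocket contains at most one whole edge. A face move replaces one edge of each enclosed face by the other. A transfer keeps $\lambda$ and only changes the positions of the two vertices on its cycle. ∎

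## 5. Hitting the sweeps with long leashes

**Lemma 7.** There is a constant $C_0$ such that, for any integer $1\le K\le m$, one can select $O(\Lambda m/K)$ families in time $O(\Lambda m)$ with the following property. The sweep of every admissible primitive domain either visits a selected family or has $\|c\|_\infty\le C_0K$ throughout. The planar selection is deterministic. The spherical selection fails with probability at most $I^{-C}$, for any prescribed constant $C$.

*Proof. Spherical case.* We sample, as in [UY]. By Lemma 6, a sweep with at most $2K$ states has $\ell=O(K)$ throughout, and a longer sweep visits more than $K$ families. There are $O(m\log m)$ families and at most $m^2$ sweeps. So $O((m/K)\log^2 I)$ independent uniform samples hit all longer sweeps with the required probability.

*Planar case.* Subdivide the overlay and draw it with straight edges, with $\infty$ in the outer face. This takes time linear in its size [Sc]. For a polygonal path, let $\operatorname{rot}$ be its total turning divided by $2\pi$. It changes sign under reversal and is additive up to $O(1)$ per concatenation. Let $r_P(a)$ and $r_Q(b)$ be its values on the initial segments of $P$ and $Q$ ending at $a$ and $b$. Define
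$$\rho(\Theta,a,b)=r_P(a)-\operatorname{rot}\tau_a+\operatorname{rot}\tau_b-r_Q(b).$$
We may replace $\rho$ by an integer within $O(1)$ of it. Such integers are computed by prefix sums that count signed passes of the tangent through a fixed direction.

Consider a state in the sweep of an admissible primitive domain from $x$. The part of the strip behind $\lambda$ avoids the lifts of $\infty$, so it is a disk immersed in the plane. Its angle at $x$ is less than $2\pi$. Gauss–Bonnet gives
$$r_P(a)-r_P(x)+\operatorname{rot}\pi(\lambda)-r_Q(b)+r_Q(x)=O(1).$$

The whole edges of $\lambda$ run around one simple cycle of $\Theta$. Each full turn contributes the same $\varepsilon=\pm1$ to $\operatorname{rot}$. Also $\operatorname{rot}e_i-\operatorname{rot}e_j=O(1)$, since two edges form a simple closed curve. Therefore
$$\operatorname{rot}\pi(\lambda)=\operatorname{rot}\tau_b-\operatorname{rot}\tau_a+\varepsilon\ell/2+O(1).$$
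Combining the two equations gives
$$\rho(\Theta,a,b)=r_P(x)-r_Q(x)-\varepsilon\ell/2+O(1).\tag{1}$$

A face move does not change $\rho$. Every other move retains all but $O(1)$ edges of $\lambda$, so it preserves $\varepsilon$ unless $\ell=O(1)$. By (1), each move changes $\rho$ by at most a constant $C_1$.

If $\|c\|_\infty$ ever exceeds $C_0K$, for a large enough $C_0$, then by (1) the value $\rho$ traverses an interval of length at least $K+C_1$. For every $j$, the sweep then visits a family with $\rho$ congruent to one of $j,\dots,j+C_1$ modulo $K$. Select these families for the $j$ that minimizes their number. By averaging, there are $O((m\log m)/K)$ of them. ∎

## 6. Proof of Theorem 2

We recurse on $m$, keeping $I$ and $\Lambda$ fixed. If $m$ is below a large constant, join each ordered pair of vertices by an edge whose length is the least mass of a domain between them.

Otherwise build the hierarchy and apply Lemma 7, with $K=\Theta(m^{1/3})$ chosen below. Create a node for every narrow state with $\|c\|_\infty\le C_0K$. There are $O(K)$ of these *stored* states per family. We add three kinds of connections.

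### Local edges

For every sector of $\Delta_x$ with boundary $h-z_x$ or $z_x-h$, add the edge $x\to h$ or $h\to x$, respectively. Its length is the mass of the sector.

Add an edge of length zero for every transfer between stored states.

For every stored state and each face $F$ of its theta, find the least $t\ge1$, if any, for which $c+t\,\partial F$ is stored. Add an edge to that state, of length $t|F|$. Every face move between stored states is a concatenation of these edges.

There are $O(Km\log m)$ local edges.

### Recursive copies

Let $\gamma$ be a cycle of $\Theta$ that meets $P$. Take a thin collar of $\gamma$ that contains no mass point and meets $P$ only in fibres. In it draw a simple spiral $\hat\gamma$ that projects to two full turns of $\gamma$, starting at $u$. Then $(P,\hat\gamma)$ is an instance with at most $2k_\Theta$ vertices. It inherits its masses and, in the planar case, its outer face. Build its network recursively, once.

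For a terminal $\hat a$ over $a$, let $\gamma[\hat a]$ be the projection of the part of $\hat\gamma$ preceding $\hat a$. Make one copy of the network for each $b\in Q\cap\Theta$ and each cycle $c^0$ within $\ell_\infty$-distance $2$ of a stored value. In this copy, $\hat a$ represents the state of $(\Theta,a,b)$ with
$$c=c^0+\tau_a-\gamma[\hat a].$$
Note that $\|c-c^0\|_\infty\le2$. Identify $\hat a$ with this state if it is stored.

*Paths in a copy give nonnegative chains.* By (N1), a path between two terminals of the copy gives a domain of $(P,\hat\gamma)$ whose mass is at most the length of the path. Collapse the collar onto $\gamma$. This yields a nonnegative 2-chain of the same mass, whose boundary is the difference of the two represented cycles.

*Every needed P-move is present.* Consider a P-move between stored states that sweeps $E$, with $E(\infty)=0$ in the planar case. Its arc $\delta$ makes less than one turn, so it is the projection of a subarc $\hat\delta$ of $\hat\gamma$, from $\hat a$ to $\hat a'$. A fibre-preserving homeomorphism supported in the collar takes $\delta$ to $\hat\delta$. It takes $E$ to an admissible domain of $(P,\hat\gamma)$ of the same mass. By (N2), the copy with $c^0=c-\tau_a+\gamma[\hat a]$ joins the two states by a path of length at most $|E|$.

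Treat Q-moves symmetrically, using $(\hat\gamma,Q)$. Each theta causes at most six recursive calls and $O(Kk_\Theta)$ copies.

### Shortcuts

Fix a selected family and one of its nine lines of narrow states. Write this line as $h_t=h_0+t\gamma$, $t\in\mathbb Z$, where $\gamma$ is a cycle of $\Theta$. Let $A$ and $B$ be the disks with $\partial A=\gamma=-\partial B$.

For each vertex $x$, take a 2-chain $E_x$ with boundary $h_0-z_x$. On each of $A$ and $B$, subtract its minimum there. This gives $E_x^+\ge0$, with boundary $h_{t(x)}-z_x$ for some integer $t(x)$. The same operation applied to $-E_x$ gives $E_x^-\ge0$, with boundary $z_x-h_{t'(x)}$.

Create new nodes $h_t$ for the at most $2m$ values of $t$ obtained, and add these edges:

- $x\to h_{t(x)}$ of length $|E_x^+|$, and $h_{t'(x)}\to x$ of length $|E_x^-|$;
- for consecutive values $t<t'$, the edge $h_t\to h_{t'}$ of length $(t'-t)|A|$, and the reverse edge of length $(t'-t)|B|$.

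Suppose the sweep of a domain $D$ from $x$ to $y$ visits some $h_t$ on this line. Split $D=D_1+D_2$ at that state. The chain $D_1-E_x^+$ is constant on $A$ and on $B$. Both constants are nonnegative, because $E_x^+$ vanishes somewhere on each disk. The same holds for $D_2-E_y^-$. Hence
$$D=E_x^++E_y^-+iA+jB,\qquad i,j\ge0,\qquad t'(y)-t(x)=i-j.$$
So the shortcut contains a path from $x$ to $y$ of length at most $|D|$.

All lengths in one shortcut can be computed in time $O(m\log m)$ by the range-update method of [CW]. Each of the $O(m)$ faces of $G\cup\Theta$ lies in a face of $G$. Assign it to a side of an edge of $Q$ bounding that face, and order these sides by the cyclic tour around $Q$. An edge $xx'$ of $P$ is a crosscut of the disk $S\setminus Q$. Thus $E_{x'}-E_x$ may be taken to be $\pm1$ on one cyclic interval and $0$ elsewhere. As $x$ moves along $P$, two segment trees, one for $A$ and one for $B$, maintain the minimum, maximum and mass-weighted sum of $E_x$.

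### Correctness

Cut any path between terminals into local edges, shortcut edges, and paths between terminals of recursive copies. For each part there is a nonnegative 2-chain of mass at most its length, whose boundary is the difference of the cycles represented by its ends. Adding these chains proves (N1).

By Lemma 3, it suffices to prove (N2) for admissible primitive domains. If the sweep visits a selected family, use the shortcut. Otherwise Lemma 7 shows that all its states are stored. Each swept chain is at most $D$, so it vanishes at $\infty$ in the planar case. Every move is then realized by local edges or a recursive copy, and the total length is at most $|D|$.

There are polynomially many recursive instances, so a union bound gives the spherical success probability.

### Size and time

Let $\mathcal S(m)$ be the maximum size of the network. Then
$$\mathcal S(m)=O\Big(\frac{\Lambda m^2}{K}+Km\log m+K\sum_\Theta k_\Theta\,\mathcal S(2k_\Theta)\Big).$$
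Assume inductively that $\mathcal S(m')\le\alpha\Lambda m'^{5/3}$ for $m'<m$, where $\alpha\ge1$. Lemma 5 gives
$$\mathcal S(m)\le C_2\Lambda\Big(\frac{m^2}{K}+\alpha Km^{4/3}\Big),$$
with $C_2$ independent of $\alpha$. Choose $K=\lfloor m^{1/3}/(2C_2)\rfloor$. For large $m$ the right side is at most $(4C_2^2+\alpha/2)\Lambda m^{5/3}$. The induction closes when $\alpha\ge8C_2^2$ and $\alpha$ covers the base cases.

The work outside recursive calls, including the copying, is $O(\Lambda m^{5/3}\log I)$. The sizes $m'$ of the recursive calls satisfy
$$\sum m'^{5/3}=O(m\log m)\le\tfrac12m^{5/3}$$
for large $m$. The total time is therefore $O(\Lambda m^{5/3}\log I)$. ∎

## 7. Proof of Theorem 1

Assume $P\ne Q$, and suppose first that the instance is given. In the planar case, give the outer face a mass greater than $I$ times the sum of the other masses. This exceeds $\sigma$, because consecutive vertices on $P$ are joined, in one direction, by the inside of a Jordan curve.

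Take the network and a reversed copy, identify their terminals, and run Dijkstra's algorithm between the endpoints. By (N2) and Proposition 4, the distance is at most $\sigma$. By (N1), a shortest path gives a sequence of domains whose total mass is at most the distance. These domains are admissible, since the outer face is too heavy to be covered. So the distance equals $\sigma$, and the terminals on the path describe an optimal homotopy. The time is $O(\Lambda I^{5/3}\log I)$.

It remains to construct the instance.

**Plane and sphere.** In the plane, a line sweep finds the arrangement and its face areas in time $O((n+I)\log n)=O(n\log n+I\log I)$. On the sphere, a graph search takes time $O(N)$.

**Positive genus.** Homotopies lift to the universal cover without changing area. So we need the planar instance formed by the lifts of $P$ and $Q$ from a common starting point. It has at most $I$ vertices. Its rotation system is inherited from the surface, once we know which common vertices of $P$ and $Q$ have the same lift on both paths.

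For $g\ge2$ we use the contractibility test of Lazarus and Rivaud [LR, §3]. It replaces each edge by at most two edges of a fixed quadrangulation, preserving homotopy. It then constructs the lift of a given closed walk inside an explicit portion of the universal cover. For a walk of length $O(N)$ this takes time $O(N)$, independently of $g$. Applied to $PQ^{-1}$, it identifies the visits that have the same lift.

For $g=1$, compute two integer cocycles forming a basis of $H^1$. Their primitives $(X,Y)$ on the cover distinguish the lifts of each vertex, and they are obtained along $P$ and $Q$ by prefix sums.

We still need the face areas and the outer face. We use a function $\kappa$ on the triangles of the surface, with total $\kappa_0\ne0$. For each face $f$ of the lifted graph we also use a number $\beta(f)$, computable from its boundary walk, that equals $\sum_{t\subset f}\kappa(t)$ whenever $f$ is bounded.

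- For $g=1$, let $\kappa(t)$ be the signed area of the image of a lift of $t$ under $(X,Y)$. Then $\kappa_0=\pm1$. Let $\beta(f)$ be given by the shoelace formula. Summing over all faces gives $\sum_f\beta(f)=0$.
- For $g\ge2$, give every triangle corner at $v$ the angle $1/\deg v$, in full turns. Let $\kappa(t)$ be the angle sum of $t$ minus $\frac12$. Then $\kappa_0=2-2g$. By Gauss–Bonnet we may take
$$\beta(f)=1-\sum_{\text{corners of }f}\big(\tfrac12-\text{interior angle}\big).$$
Euler's formula gives $\sum_f\beta(f)=2$.

Let $\mathcal A$ be the area of the surface. The function $\operatorname{area}(t)-\mathcal A\,\kappa(t)/\kappa_0$ sums to zero. It is therefore the coboundary of a 1-cochain $\omega$, which can be found in time $O(N)$ along a dual spanning tree. For every face compute
$$\omega(\partial f)+\mathcal A\,\beta(f)/\kappa_0 .$$
For a bounded face this is its area. The sum over all faces is at most zero, so the outer face is the unique face with a negative value. The boundary walks have total length $O(N)$, so the instance is built in time $O(N)$. ∎

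Whether near-linear time is possible, and whether the spherical algorithm can be derandomized, remain open.
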